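\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AER}{\forall\exists\R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\begin{document}
\title[Surjectivity of quadratic maps]{On the surjectivity of quadratic maps\\ between Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bullo, Cort\'es, Lewis and Mart\'inez asked whether the surjectivity of a map given by real quadratic forms can be checked in polynomial time. We determine the exact complexity of this problem: \emph{it is complete for the class $\AER$, and it is already $\AER$-hard for $n$ quadratic forms in $n$ variables with no non-trivial common zero}. This also answers a question of Schaefer, Cardinal and Miltzow on polynomial maps between Euclidean spaces. In addition, we show that \emph{every open semialgebraic set, multiplied by a suitable Euclidean space, is semialgebraically homeomorphic to the set of values omitted by one of these maps}. The main tool is a way of eliminating inequalities without leaving degree two. It rests on a family of proper maps, indexed by square matrices, that are surjective exactly when the matrix has a real eigenvalue.
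\end{abstract}
\maketitle

\section{Introduction}

We call a map $Q:=(Q_1,\ldots,Q_m):\R^n\to\R^m$ \emph{quadratic} if each $Q_i$ is a quadratic form. Such a map is proper if and only if $Q^{-1}(0)=\{0\}$. Its image is a semialgebraic cone, and we denote its set of \emph{omitted values} by $\Omega(Q):=\R^m\setminus Q(\R^n)$.

Quadratic maps replace the derivative when one tries to invert a smooth map at a singular point. For this reason it matters in Control Theory to know when they are surjective. In 2002 Bullo, Cort\'es, Lewis and Mart\'inez \cite{bclm1} asked for necessary and sufficient conditions for surjectivity that can be checked in polynomial time. Their problem was later included in the collection of Blondel and Megretski \cite{bclm2}. The basic known conditions are the following.

\smallskip
\noindent{\bf Necessary condition:} \emph{no non-trivial linear combination of $Q_1,\ldots,Q_m$ is semidefinite.}

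\noindent{\bf Sufficient conditions:} \emph{every non-trivial linear combination of $Q_1,\ldots,Q_m$ has at least $m$ negative eigenvalues} \cite{as}; or \emph{$m=n$ and $Q$ is proper of non-zero Brouwer degree.}
\smallskip

For $m\leq2$ the necessary condition is sufficient, because the image is convex \cite{d}. For $m=3$ it is not, as $(x,y,z)\mapsto(xy,xz,yz)$ shows. The sufficient conditions are not necessary either: the proper map $(x,y,z)\mapsto(xz,yz,x^2+y^2-z^2)$ is surjective and satisfies neither of them. Arutyunov and Zhukovskiy \cite{az} studied the stability of surjectivity under perturbations and found a canonical form for $n=m=3$.

Surjectivity is expressed by the sentence $\forall b\,\exists z\ Q(z)=b$, so the problem belongs to the class $\AER$. This class consists of the decision problems that reduce in polynomial time to the truth of universal-existential sentences over the ordered field $\R$. It satisfies
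$$
{\rm NP}\cup{\rm coNP}\subset\Pi_2^p\subset\AER\subset{\rm PSPACE}.
$$
B\"urgisser and Cucker \cite{bc} proved that surjectivity is $\AER$-complete for piecewise rational maps given by algebraic circuits. Schaefer and \v{S}tefankovi\v{c} \cite[\S3.2]{ss} obtained the same conclusion for polynomial maps of degree at most $8$ between products of copies of $\R$ and $[-1,1]$. The compendium \cite{scm} asks whether completeness persists when source and target are Euclidean spaces. For quadratic maps, it is stated in \cite{bclm2} that the problem can be shown to be NP-complete. We know of no stronger lower bound.

Our main results are the following. In the first one a quadratic map is given by its rational coefficients, written in binary.

\begin{thm}\label{main1}
Deciding whether a quadratic map $Q:\R^n\to\R^m$ is surjective is $\AER$-complete. The problem remains $\AER$-hard when it is restricted to proper quadratic maps with $m=n$.
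\end{thm}

\begin{thm}\label{main2}
Let $U\subset\R^k$ be an open semialgebraic set. Then there exists a proper quadratic map $Q:\R^n\to\R^n$, for some $n>k$, such that $\Omega(Q)$ is semialgebraically homeomorphic to $U\times\R^{n-k}$.
\end{thm}

By Theorem \ref{main1} the criterion requested in \cite{bclm1} exists if and only if ${\rm P}=\AER$. The theorem confirms the NP-hardness stated in \cite{bclm2}, but it shows that the problem lies neither in NP nor in coNP unless ${\rm NP}={\rm coNP}=\AER$. It also answers the question of \cite{scm} affirmatively, already in degree two. As our maps are proper, Lemma \ref{proper} below yields the following consequence.

\begin{cor}
Deciding whether a quadratic map $\R^n\to\R^n$ has dense image, and deciding whether it is open at the origin, are both $\AER$-hard.
\end{cor}

Theorem \ref{main2} is a geometric counterpart of Theorem \ref{main1}. It implies that every finite simplicial complex is homotopy equivalent to the set of omitted values of a proper quadratic self-map.

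Let us point out why the usual way of lowering degrees does not prove these results.
\begin{itemize}
\item An auxiliary equation $w=xy$ becomes a new component $w-xy$ of the map. Surjectivity then requires solving $w-xy=c$ for \emph{every} $c$, and for $c\neq0$ the system no longer encodes the original problem.
\item If $m=n$, almost all fibers are finite, so there are no spare variables to play the role of the existential quantifiers.
\item Properness forbids correcting small errors with large multipliers.
\end{itemize}

To deal with these obstacles we eliminate inequalities by means of real eigenvalues. Polynomials that have a real root exactly over a prescribed semialgebraic set were constructed by Motzkin \cite{m} and Pecker \cite{p}. Fernando, Gamboa and Ueno \cite{fgu} combined such polynomials with the intermediate value theorem to compute images of polynomial maps of high degree. Lemma \ref{gamma} is an argument of this type in which the polynomial is a characteristic polynomial, so that the map has degree two. It allows us to ask whether a proper quadratic map remains surjective when restricted to a prescribed closed cone. The existential quantifiers are then simulated by a critical point equation, which is still a critical point equation after a small change of its right hand side.

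\smallskip
\noindent{\bf Structure of the article.} Section \ref{s2} contains elementary facts on proper quadratic maps and a normal form for sentences. The elimination of inequalities is carried out in Section \ref{s3}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s4} and \ref{s5} respectively. The appendix contains a proof of the known reduction to bounded quantifiers.

\section{Preliminaries and basic tools}\label{s2}

We write $\|\cdot\|$ for the Euclidean norm and identify $\C$ with $\R^2$. All reductions are polynomial-time many-one reductions in the Turing model.

\subsection{Proper quadratic maps}
If $Q$ is a proper quadratic map, there exists $\gamma>0$ such that
\begin{equation}\label{coer}
\|Q(z)\|\geq\gamma\|z\|^2\quad\text{for all $z$}.
\end{equation}
The constant can be chosen uniformly in a compact family of such maps. Thus, a path of proper quadratic self-maps of $\R^n$ is a proper homotopy, and the Brouwer degree is constant along it.

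\begin{lem}\label{proper}
Let $Q:\R^n\to\R^n$ be a proper quadratic map.
\begin{itemize}
\item[(i)] For each affine map $\ell:\R^n\to\R^n$ the map $Q+\ell$ is proper, so its image is closed. If $\deg(Q)\neq0$, then $Q+\ell$ is surjective.
\item[(ii)] $Q$ is surjective if and only if its image is dense, and if and only if it maps each neighborhood of $0$ onto a neighborhood of $0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{coer} the maps $Q+\tau\ell$ with $\tau\in[0,1]$ form a proper homotopy. A proper map of non-zero degree is surjective.

(ii) The image is a closed cone, so it is $\R^n$ as soon as it is dense or contains a neighborhood of $0$. Conversely, if $Q$ is surjective, then by \eqref{coer} the image of $\{\|z\|\leq r\}$ contains $\{\|b\|\leq\gamma r^2\}$.
\end{proof}

The following map will be used in several dimensions $l\geq1$:
$$
\sigma:\R\times\R^l\to\R^l\times\R,\quad(t,x)\mapsto(tx,\|x\|^2-t^2).
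$$

\begin{lem}\label{sigma}
The quadratic map $\sigma$ is proper and surjective. If $t\neq0$, its fiber through $(t,x)$ is $\{\pm(t,x)\}$, and $\sigma$ maps $\{t>0\}$ homeomorphically onto its image. If $l$ is odd, then $\deg(\sigma)=\pm2$.
\end{lem}
\begin{proof}
If $\sigma(t,x)=(c,e)$, then $(\|x\|^2+t^2)^2=4\|c\|^2+e^2$. Hence $\sigma$ is proper and
$$
2t^2=\sqrt{4\|c\|^2+e^2}-e.
$$
When the right hand side is positive, this equation and $x=c/t$ give exactly two opposite preimages of $(c,e)$, which depend continuously on $(c,e)$. Otherwise $c=0$, $e\geq0$ and the fiber is $\{t=0,\|x\|^2=e\}$.

The fiber over $(0,-1)$ consists of the points $(\pm1,0)$. Up to a fixed sign, the Jacobian determinant at $(t,0)$ is $2t^{l+1}$. If $l$ is odd, both points contribute to the degree with the same sign.
\end{proof}

\subsection{A normal form for sentences}
The next result is due to Schaefer and \v{S}tefankovi\v{c} \cite{ss}, building on \cite{dlnow,jkm}. As the treatment of closed bounded domains in \cite{ss} was corrected after publication, we include a proof in Appendix \ref{app}.

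\begin{prop}\label{bounded}
It is $\AER$-hard to decide sentences of the form
$$
\forall\xi\in[-1,1]^k\ \ \exists u\in[-1,1]^s:\quad p_1(\xi,u)=\cdots=p_r(\xi,u)=0,
$$
where $k,s\geq1$ and the $p_i$ are integer polynomials of degree at most $2$.
\end{prop}

Given a polynomial $q$, let $|q|_1$ be the sum of the absolute values of its coefficients.

\begin{cor}\label{normal}
It is $\AER$-hard to decide sentences of the form
\begin{equation}\label{sent}
\forall\xi\in[-1,1]^k\ \ \exists y\in\R^l:\quad\|y\|=1,\ \ q_1(1,\xi,y)=\cdots=q_m(1,\xi,y)=0,
\end{equation}
where $l$ is odd and the $q_i\in\Q[x_0,\ldots,x_k,y_1,\ldots,y_l]$ are quadratic forms such that $\sum_{i=1}^m|q_i|_1\leq\frac12$.
\end{cor}
\begin{proof}
Start with a sentence as in Proposition \ref{bounded}. Replace the constraints $u_j\in[-1,1]$ by the equations $u_j^2+w_j^2=1$, where $w_1,\ldots,w_s$ are new unknowns. Every solution satisfies $\|(u,w)\|^2=s\leq s^2$. Substitute $(u,w)=s\cdot(y_1,\ldots,y_{2s})$ and add an unknown $y_{2s+1}$ that appears in no equation. The condition $\|y\|=1$ can now be imposed without changing solvability. Finally, homogenize the equations to degree two with a variable $x_0$ and divide them by a large enough integer.
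\end{proof}

\section{Elimination of inequalities by real eigenvalues}\label{s3}

The goal of this section is Proposition \ref{key}, on which both main theorems rely.

\subsection{A map that detects real eigenvalues}
To a real $N\times N$ matrix $A$ we associate the map
$$
\Gamma_A:\R\times\R^N\to\R^N\times\R,\quad(\lambda,v)\mapsto\big((\lambda I-A)v,\ \|v\|^2-\lambda^2\big).
$$
It is the sum of $\sigma$ and a linear map, so by Lemma \ref{proper} its image is closed. Its behavior is governed by the function
$$
\varphi_{A,c}(\lambda):=\|(\lambda I-A)^{-1}c\|^2-\lambda^2\qquad(c\in\R^N),
$$
a variant of the secular function used for quadratic optimization on spheres \cite{fg}.

\begin{lem}\label{gamma}
Let $A$ be a real $N\times N$ matrix.
\begin{itemize}
\item[(i)] If $A$ has a real eigenvalue, then $\Gamma_A$ is surjective.
\item[(ii)] If $A$ has no real eigenvalue, the values omitted by $\Gamma_A$ are the points $(c,e)$ such that
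$$
e>M(A,c):=\max_{\lambda\in\R}\varphi_{A,c}(\lambda).
$$
In particular, $\Gamma_A$ omits $(0,1)$. The function $M$ is continuous and semialgebraic on the open set of pairs $(A,c)$ for which $A$ has no real eigenvalue.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\lambda_0$ be the largest real eigenvalue of $A$ and let $w\in\R^N\setminus\{0\}$ satisfy $A^{\sf T}w=\lambda_0w$. Fix $c$ with $\langle w,c\rangle\neq0$. For $\lambda>\lambda_0$ the vector $v(\lambda):=(\lambda I-A)^{-1}c$ satisfies
$$
\Gamma_A(\lambda,v(\lambda))=(c,\varphi_{A,c}(\lambda))\quad\text{and}\quad\langle w,v(\lambda)\rangle=\frac{\langle w,c\rangle}{\lambda-\lambda_0}.
$$
Thus, $\varphi_{A,c}(\lambda)\to+\infty$ as $\lambda\to\lambda_0^+$. As $\lambda\to+\infty$ we have $v(\lambda)\to0$, so $\varphi_{A,c}(\lambda)\to-\infty$. By the intermediate value theorem the image of $\Gamma_A$ contains $\{c\}\times\R$. Consequently, this image is dense. Being closed, it is the whole space.

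(ii) Now $\lambda I-A$ is invertible for all $\lambda\in\R$, so $(c,e)$ is a value of $\Gamma_A$ if and only if $e\in\varphi_{A,c}(\R)$. The function $\varphi_{A,c}(\lambda)$ is continuous in $(A,c,\lambda)$, and it is at most $\|c\|^2-\lambda^2$ when $|\lambda|\geq\|A\|+1$, where $\|A\|$ is the operator norm. Therefore its maximum exists and $\varphi_{A,c}(\R)={]{-\infty},M(A,c)]}$.

As $\varphi_{A,c}(0)\geq0$, the maximum is attained in an interval that can be kept fixed locally in $(A,c)$. Hence $M$ is continuous, and it is semialgebraic by the Tarski--Seidenberg theorem. Finally, $M(A,0)=0$.
\end{proof}

\subsection{Linearization}
Write $z:=(t,z')\in\R\times\R^{n-1}$. To a square matrix $H$ with entries in $\R[z']$ we associate the set
$$
Z(H):=\{t=0\}\cup\big\{t\neq0,\ H(z'/t)\text{ has an eigenvalue in }{[0,+\infty[}\big\}\subset\R^n.
$$
It is invariant under multiplication by non-zero scalars. If $H=\diag(h_1,\ldots,h_r)$, then
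\begin{equation}\label{diag}
(1,z')\in Z(H)\iff h_j(z')\geq0\ \text{ for some $j$}.
\end{equation}
The cyclic block matrix in the next proof is a standard device in determinantal representations of polynomials, cf.\ \cite{v}.

\begin{lem}\label{lin}
Let $H$ be an $r\times r$ matrix whose entries are polynomials of degree at most $d$, where $d\geq2$. There exists a square matrix $A(z)$ of order $N:=2r(1+n+\cdots+n^{d-1})$, whose entries are linear forms in $z$, such that
$$
Z(H)=\{z\in\R^n:\ A(z)\text{ has a real eigenvalue}\}.
$$
If $d$ is fixed and $H$ has rational coefficients, then $A$ has rational coefficients and can be computed in polynomial time.
\end{lem}
\begin{proof}
The entries of $G(z):=t^d(I+H(z'/t))$ are forms of degree $d$. Write
$$
G(z)=\sum_{i_1,\ldots,i_d}z_{i_1}\cdots z_{i_d}\,G_{i_1\ldots i_d}
$$
with constant matrices $G_{i_1\ldots i_d}$. Let $V_j:=\R^r\otimes(\R^n)^{\otimes j}$ and define $L(z):V_{d-1}\to V_0$ by
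$$
L(z)(v\otimes e_{i_1}\otimes\cdots\otimes e_{i_{d-1}}):=\sum_iz_i\,G_{i_1\ldots i_{d-1}i}\,v,
$$
where the $e_i$ form the standard basis of $\R^n$. Then $L(z)(v\otimes z^{\otimes(d-1)})=G(z)v$. Consider the following endomorphism of $V_0\oplus\cdots\oplus V_{d-1}$, which depends linearly on $z$:
$$
C(z)(v_0,\ldots,v_{d-1}):=(L(z)v_{d-1},\ v_0\otimes z,\ \ldots,\ v_{d-2}\otimes z).
$$
For $\mu\neq0$ the equation $C(z)v=\mu v$ means that $v_j=\mu^{-j}v_0\otimes z^{\otimes j}$ for all $j$ and $G(z)v_0=\mu^dv_0$. Consequently, $C(z)$ has an eigenvalue in ${[1,+\infty[}$ if and only if $G(z)$ has one. Define
$$
A(z):=\begin{pmatrix}0&tI\\ C(z)-tI&0\end{pmatrix}.
$$
Its square is block diagonal, with both blocks equal to $t(C(z)-tI)$. Hence $A(z)$ has a real eigenvalue if and only if $t(C(z)-tI)$ has an eigenvalue in ${[0,+\infty[}$.

This holds if $t=0$. If $t\neq0$, then $t(C(z)-tI)=t^2(C(z/t)-I)$. The condition then says that $G(z/t)=I+H(z'/t)$ has an eigenvalue in ${[1,+\infty[}$, that is, $z\in Z(H)$. The last assertion is clear from the construction.
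\end{proof}

\subsection{Restricting the source of a quadratic map}

\begin{prop}\label{key}
Let $P:\R^n\to\R^n$ be a proper quadratic map and let $H$ and $A$ be as in Lemma \ref{lin}. Then
\begin{equation}\label{defQ}
Q:\R^n\times\R\times\R^N\to\R^n\times\R^N\times\R,\quad(z,\lambda,v)\mapsto\big(P(z),\Gamma_{A(z)}(\lambda,v)\big)
\end{equation}
is a proper quadratic map. It is surjective if and only if $P(Z(H))=\R^n$.
\end{prop}
\begin{proof}
The components of $Q$ are quadratic forms because $A$ is linear in $z$. If $Q(z,\lambda,v)=0$, then $z=0$. Thus, $A(z)=0$ and $\sigma(\lambda,v)=0$, so $(\lambda,v)=0$. This shows that $Q$ is proper.

If $b=P(z)$ for some $z\in Z(H)$, the image of $Q$ contains $\{b\}\times\R^{N+1}$ by Lemma \ref{gamma}(i). If $b\notin P(Z(H))$, then $A(z)$ has no real eigenvalue for any $z\in P^{-1}(b)$, and $Q$ omits $(b,0,1)$ by Lemma \ref{gamma}(ii).
\end{proof}

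\section{Universal-existential sentences as surjectivity problems}\label{s4}

In this section we prove Theorem \ref{main1}. Fix a sentence \eqref{sent}, write $x:=(x_0,\ldots,x_k)$ and define
$$
q_0(x,y):=\|y\|^2-x_0^2\qquad\text{and}\qquad g:=\sum_{i=0}^mq_i^2.
$$
The sentence says that $g(1,\xi,\cdot)$ has a zero for each $\xi\in[-1,1]^k$. If all the coordinates of $(x,y)$ have absolute value at most $a$, then
\begin{equation}\label{bounds}
\sum_{i=1}^m|q_i(x,y)|\leq\frac{a^2}{2}\qquad\text{and}\qquad\sum_{i=1}^m\|\nabla_yq_i(x,y)\|\leq a,
\end{equation}
because $\sum_{i=1}^m|q_i|_1\leq\frac12$.

We introduce a real variable $t$ and multipliers $\zeta:=(\zeta_0,\zeta_1,\ldots,\zeta_m)\in\R\times\C^m$. Observe that $\zeta_0$ is real whereas the other multipliers are complex. Set $z:=(t,x,y,\zeta)\in\R^n$, where $n:=k+l+2m+3$. Define $E:=(E',E_0,\ldots,E_m):\R^n\to\R^l\times\R\times\C^m$ by
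\begin{equation}\label{defE}
\begin{split}
E'(z)&:=\sum_{i=0}^m\re(\zeta_i)\,\nabla_yq_i(x,y),\\
E_i(z)&:=q_i(x,y)-\zeta_i^2-t\zeta_i\qquad(i=0,\ldots,m).
\end{split}
\end{equation}
We will apply Proposition \ref{key} to the quadratic map
$$
P:\R^n\to\R^n,\quad z\mapsto(\sigma(t,x),E(z)).
$$
The two properties of $P$ that we need are the following.

\begin{prop}\label{onto}
The map $P$ is proper and surjective.
\end{prop}

\begin{prop}\label{witness}
Let $x\in\R^{k+1}$ satisfy $0<\eta:=|x_0|\leq\frac1{10}$ and $|x_j|\leq\eta$ for all $j$. Assume that $g(x,y^*)=0$ for some $y^*\in\R^l$. Then for each $c\in\R^l\times\R\times\C^m$ with $\|c\|\leq\eta^5$ there exists $(y,\zeta)$ such that
$$
E(1,x,y,\zeta)=c\qquad\text{and}\qquad g(x,y)\leq400\,\eta^6.
$$
\end{prop}

\subsection{Proof of Proposition \ref{onto}}
For $\tau\in[0,1]$ let $F_\tau(y,\zeta)$ be the quadratic self-map of $\R^l\times\R\times\C^m$ with components
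$$
2\zeta_0y+\tau\sum_{i=1}^m\re(\zeta_i)\nabla_yq_i(0,y),\qquad\|y\|^2-\zeta_0^2,\qquad\tau q_i(0,y)-\zeta_i^2\quad(1\leq i\leq m).
$$
We claim: \emph{each $F_\tau$ is proper.}

Suppose $F_\tau(y,\zeta)=0$. Then $|\zeta_0|=\|y\|$, and $|\zeta_i|\leq\|y\|$ for $i\geq1$ by \eqref{bounds}. The first component and \eqref{bounds} give
$$
2\|y\|^2=\|2\zeta_0y\|\leq\|y\|\sum_{i=1}^m\|\nabla_yq_i(0,y)\|\leq\|y\|^2.
$$
Thus, $y=0$ and $\zeta=0$, as claimed.

Up to linear isomorphisms, $F_0$ is the product of $\sigma(\zeta_0,y)$ and $m$ copies of the complex squaring map. As $l$ is odd, Lemma \ref{sigma} yields $\deg(F_1)=\deg(F_0)=\pm2^{m+1}$.

For fixed $(t,x)$ the map $E(t,x,\cdot,\cdot)$ is the sum of $F_1$ and an affine map, so it is surjective by Lemma \ref{proper}(i). As $\sigma$ is surjective, so is $P$. If $P(z)=0$, then $(t,x)=0$ and $F_1(y,\zeta)=0$, so $z=0$. Hence $P$ is proper.\qed

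\subsection{Proof of Proposition \ref{witness}}
Write $c:=(c',c_0,\ldots,c_m)$, where $c'\in\R^l$, $c_0\in\R$ and $c_1,\ldots,c_m\in\C$. We first solve the equations $E_i=c_i$ for the multipliers. The remaining equation $E'=c'$ then says that $y$ is a critical point of a function close to $g/2$.

\subsubsection{The multipliers}
On the disc $\{|w|<\frac14\}\subset\C$ consider the holomorphic function
$$
\rho(w):=\frac{2w}{1+\sqrt{1+4w}},
$$
where the square root has positive real part. It is real for real $w$, and it satisfies $\rho(w)^2+\rho(w)=w$ and $|\rho(w)|\leq2|w|$. Hence $|\rho(w)-w|\leq4|w|^2$. The primitive $R$ of $\rho$ with $R(0)=0$ therefore satisfies
\begin{equation}\label{prim}
\big|R(w)-\tfrac12w^2\big|\leq\tfrac43|w|^3.
\end{equation}

Let $B:=\{y\in\R^l:\|y\|\leq2\eta\}$ and $w_i(y):=q_i(x,y)-c_i$ for $i=0,\ldots,m$. On $B$ we have $|q_0|\leq3\eta^2$, and $\sum_{i=1}^m|q_i|\leq2\eta^2$ by \eqref{bounds}. Consequently, on $B$,
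\begin{equation}\label{small}
\|(q_0,\ldots,q_m)\|\leq\sqrt{13}\,\eta^2,\qquad\|(w_0,\ldots,w_m)\|\leq\sqrt{13}\,\eta^2+\eta^5\leq4\eta^2<\tfrac14.
\end{equation}
We may thus define $\zeta_i(y):=\rho(w_i(y))$ on a neighborhood of $B$. The value $\zeta_0(y)$ is real, and $E_i(1,x,y,\zeta(y))=c_i$ for $i=0,\ldots,m$.

\subsubsection{The potential}
Consider the smooth real function
$$
W(y):=\sum_{i=0}^m\re R(w_i(y))-\langle c',y\rangle.
$$
As each $q_i$ is real, the chain rule gives
\begin{equation}\label{grad}
\nabla W(y)=E'(1,x,y,\zeta(y))-c'.
\end{equation}
We claim:
\begin{equation}\label{close}
\big|W(y)-\tfrac12g(x,y)\big|\leq100\,\eta^6\quad\text{for all $y\in B$}.
\end{equation}
Indeed, \eqref{prim} and \eqref{small} provide the estimates
\begin{align*}
\sum_{i=0}^m\big|R(w_i)-\tfrac12w_i^2\big|&\leq\tfrac43(4\eta^2)^3\leq86\,\eta^6,\\
\tfrac12\sum_{i=0}^m|w_i^2-q_i^2|&\leq4\eta^2\cdot\eta^5+\tfrac12\eta^{10}\leq\eta^6,\\
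|\langle c',y\rangle|&\leq2\eta^6,
\end{align*}
and \eqref{close} follows by adding them.

\subsubsection{Conclusion}
As $q_0(x,y^*)=0$, we have $\|y^*\|=\eta$, so $y^*\in B$. Let $y$ be a point at which $W|_B$ attains its minimum. By \eqref{close}
$$
\tfrac12g(x,y)\leq W(y)+100\,\eta^6\leq W(y^*)+100\,\eta^6\leq200\,\eta^6.
$$
On the boundary of $B$ we have $g\geq q_0^2=9\eta^4>400\,\eta^6$. Thus, $y$ is an interior point of $B$ and $\nabla W(y)=0$. By \eqref{grad} the pair $(y,\zeta(y))$ has the required properties.\qed

\subsection{Proof of Theorem \ref{main1}}
Membership in $\AER$ was observed in the Introduction. To prove hardness we reduce from Corollary \ref{normal}. Consider the following polynomials in $z':=(x,y,\zeta)$, which have rational coefficients and degree at most $10$:
\begin{align*}
h_0&:=100x_0^2-1,&h_j&:=x_j^2-x_0^2\quad(1\leq j\leq k),\\
h_{k+1}&:=\|E(1,z')\|^2-x_0^{10},&h_{k+2}&:=400x_0^6-g(x,y).
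\end{align*}
Let $H:=\diag(h_0,\ldots,h_{k+2})$ and $Z:=Z(H)$. By Lemma \ref{lin} with $d=10$, the proper quadratic self-map $Q$ in \eqref{defQ} can be computed in polynomial time from the sentence. By Proposition \ref{key} it is enough to prove: \emph{$P(Z)=\R^n$ if and only if \eqref{sent} is true.}

\subsubsection{The sentence is true}
Pick $b\in\R^n$. By Proposition \ref{onto} we may write $b=P(z)$. If $z\in Z$ we are done, so assume $z\notin Z$. Then $t\neq0$. As $P(Z)$ is invariant under multiplication by positive scalars, we may replace $z$ by $z/t$ and $b$ by $b/t^2$, so that $z=(1,x,y,\zeta)$.

By \eqref{diag} all the $h_j$ are negative at $z'$. With $\eta:=|x_0|$ and $c:=E(z)$ this gives
$$
\eta<\tfrac1{10},\qquad|x_j|<\eta\quad(1\leq j\leq k),\qquad\|c\|<\eta^5.
$$
In particular, $\eta>0$ and $\xi:=(x_1,\ldots,x_k)/x_0\in[-1,1]^k$. The sentence provides $u\in\R^l$ with $g(1,\xi,u)=0$, and by homogeneity $g(x,x_0u)=0$.

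By Proposition \ref{witness} there exists a point $\bar z:=(1,x,\bar y,\bar\zeta)$ such that $E(\bar z)=c$ and $h_{k+2}(x,\bar y,\bar\zeta)\geq0$. Consequently, $\bar z\in Z$ and $P(\bar z)=b$.

\subsubsection{The sentence is false}
As the unit sphere is compact, the set of points $\xi\in\R^k$ for which $g(1,\xi,\cdot)$ has a zero is closed. It does not contain $[-1,1]^k$, so it misses some $\xi\in{]{-1},1[}^k$. As $g(1,\xi,y)\geq(\|y\|^2-1)^2$, the function $g(1,\xi,\cdot)$ attains a minimum $\mu$, and $\mu>0$.

Choose $0<\eta<\frac1{10}$ with $400\eta^2<\mu$ and set $x:=\eta\cdot(1,\xi)$. We claim: \emph{$b:=(\sigma(1,x),0)$ does not belong to $P(Z)$.}

Let $z\in P^{-1}(b)$. By Lemma \ref{sigma}, after changing $z$ into $-z$ if necessary, $z=(1,x,y,\zeta)$ and $E(z)=0$. The polynomials $h_0,\ldots,h_{k+1}$ are then negative at $z'$. In addition,
$$
g(x,y)=\eta^4g(1,\xi,y/\eta)\geq\mu\eta^4>400\,\eta^6,
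$$
so $h_{k+2}(z')<0$ too. By \eqref{diag} we conclude $z\notin Z$, as required.\qed

\section{Open semialgebraic sets as sets of omitted values}\label{s5}

Diagonal matrices $H$ encode disjunctions of inequalities. To prove Theorem \ref{main2} we also need conjunctions, and these are supplied by the following result of Pecker \cite[Thm.~1]{p} (see also \cite[\S3.1]{fgu}): \emph{for each $m\geq1$ there exists a polynomial $\Pi_m\in\Z[y_1,\ldots,y_m,T]$, monic in $T$, such that for $y\in\R^m$ the polynomial $\Pi_m(y,T)$ has a root in ${[0,+\infty[}$ if and only if $y_1\geq0,\ldots,y_m\geq0$.}

\subsection{Proof of Theorem \ref{main2}}
By the finiteness theorem \cite[Thm.~2.7.2]{bcr} there exist polynomials $g_{ji}$ such that
$$
\R^k\setminus U=\bigcup_{j=1}^s\{g_{j1}\geq0,\ldots,g_{jm}\geq0\}.
$$
Let $H$ be the block diagonal matrix whose blocks are the companion matrices, with respect to $T$, of the polynomials $\Pi_m(g_{j1},\ldots,g_{jm},T)$. Then $H(\xi)$ has an eigenvalue in ${[0,+\infty[}$ if and only if $\xi\notin U$. Thus,
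$$
\R^{k+1}\setminus Z(H)=\{(t,t\xi):\ t\neq0,\ \xi\in U\}.
$$
Let $A$ be given by Lemma \ref{lin} and let $Q$ be the map \eqref{defQ} with $P:=\sigma:\R^{k+1}\to\R^{k+1}$. It is a proper quadratic self-map of $\R^n$, where $n:=k+N+2$. Let us compute $\Omega(Q)$.

Pick $b\in\R^{k+1}$. If $b\in\sigma(Z(H))$, then by Lemma \ref{gamma}(i) no point $(b,c,e)$ is omitted. Otherwise, by Lemma \ref{sigma} we have $\sigma^{-1}(b)=\{\pm z\}$, where $z=(t,t\xi)$ for unique $t>0$ and $\xi\in U$. The maps $\Gamma_{A(z)}$ and $\Gamma_{A(-z)}$ have the same image, because
$$
\Gamma_{A(-z)}(-\lambda,-v)=\Gamma_{A(z)}(\lambda,v).
$$
By Lemma \ref{gamma}(ii) the point $(b,c,e)$ is omitted if and only if $e>M(A(z),c)$. Consequently,
\begin{align*}
U\times{]0,+\infty[}\times\R^N\times{]0,+\infty[}&\to\Omega(Q),\\
(\xi,t,c,u)&\mapsto\big(\sigma(t,t\xi),\ c,\ M(A(t,t\xi),c)+u\big)
\end{align*}
is a semialgebraic bijection. It is a homeomorphism because $M$ is continuous and $\sigma|_{\{t>0\}}$ is a homeomorphism onto its image. As ${]0,+\infty[}$ is semialgebraically homeomorphic to $\R$, we conclude that $\Omega(Q)$ is semialgebraically homeomorphic to $U\times\R^{N+2}=U\times\R^{n-k}$.\qed

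The construction also shows, with no complexity-theoretic assumption, that a non-surjective map need not omit any integer vector of polynomial bit size.

\begin{example}[All omitted integer vectors are large]
Let $k\geq2$ and
$$
U:=\{0<\xi_1<\tfrac12,\ 0<\xi_2<\xi_1^2,\ \ldots,\ 0<\xi_k<\xi_{k-1}^2\}.
$$
In the previous proof we may take $d=2$ and
$$
H:=\diag(-\xi_1,\ldots,-\xi_k,\ 2\xi_1-1,\ \xi_2-\xi_1^2,\ldots,\xi_k-\xi_{k-1}^2).
$$
We obtain a non-surjective proper quadratic self-map $Q$ of $\R^n$, where $n=(4k+1)(k+2)$, with coefficients in $\{0,\pm1,\pm2\}$. The first $k$ coordinates of an omitted value are $b_j=t^2\xi_j>0$ for some $t>0$ and $\xi\in U$. If they are integers, then
$$
b_1\geq\frac{b_1}{b_k}=\frac{\xi_1}{\xi_k}>2^{2^{k-1}-1}.
$$
\end{example}

\appendix
\section{Reduction to bounded quantifiers}\label{app}

We prove Proposition \ref{bounded}. The argument combines the use of a \L ojasiewicz exponent in \cite{ss} with bounds on the ranges of the quantifiers as in \cite{dlnow,jkm}.

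We need effective quantifier elimination \cite[Thm.~14.16]{bpr} in the following form: \emph{there exists an integer $\gamma$ such that each prenex formula of length $L\geq2$, with at most two blocks of quantifiers and with integer polynomials of degree at most $4$, is equivalent to a quantifier-free formula whose polynomials have integer coefficients, and degrees and coefficient bit sizes smaller than $2^{L^\gamma}$.}

If such a formula defines a non-empty set $T\subset{]0,1]}$, then $\sup T$ is a positive root of one of the non-zero polynomials obtained. Cauchy's bound gives
\begin{equation}\label{cauchy}
\sup T>2^{-2^{L^\gamma}}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{bounded}]
It is $\AER$-hard to decide sentences
$$
\Phi:\qquad\forall x\in\R^k\ \exists y\in\R^l:\ f(x,y)=0,
$$
where $f$ is a non-negative integer polynomial of degree at most $4$, see \cite[Prop.~2.1]{ss}. The integers $a,b,e$ below are bounded by a polynomial in the length of $\Phi$, and they are computed from the lengths of the formulas involved. Powers such as $t^{2^a}$ and $2^{-2^b}$ are always expressed by repeated squaring, with auxiliary variables placed in the innermost block of quantifiers.

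\smallskip
\noindent\emph{Step} 1. For $t>0$ define $\mu(x,t):=\min\{f(x,y):t^2\|y\|^2\leq1\}$. The graph of $\mu$ is defined by a formula with two blocks of quantifiers. It is therefore described by polynomials of degree smaller than some $D:=2^a$. We claim: \emph{if $f(x,\cdot)$ has no zero, then $\mu(x,t)>t^D$ for all small $t>0$.}

Fix such an $x$, so that $0<\mu(x,t)\leq f(x,0)$. The graph of $\mu(x,\cdot)$ has empty interior. Hence one of the describing polynomials specializes to a non-zero $B\in\R[t,u]$ with $B(t,\mu(x,t))=0$ for all small $t>0$. After dividing by a power of $u$, we may assume $B(t,0)\not\equiv0$. There are then constants $\gamma_1,\gamma_2>0$ such that, for small $t>0$,
$$
\gamma_1t^{D-1}\leq|B(t,0)|=|B(t,0)-B(t,\mu(x,t))|\leq\gamma_2\,\mu(x,t),
$$
and the claim follows.

\smallskip
\noindent\emph{Step} 2. Let $T_0$ be the set of $s\in{]0,1]}$ for which there exists $x$ such that $sx\in[-1,1]^k$ and
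$$
\forall t\in{]0,s]}\ \forall y:\quad t^2\|y\|^2\leq1\ \Longrightarrow\ f(x,y)>t^D.
$$
If $s\in T_0$, then ${]0,s]}\subset T_0$. If $\Phi$ is false, $T_0$ is non-empty by Step 1. By \eqref{cauchy} we can compute $b$ such that $t_0:=2^{-2^b}\in T_0$ whenever $\Phi$ is false.

\smallskip
\noindent\emph{Step} 3. For $s\in{]0,1]}$ consider the statement
\begin{multline*}
\Psi(s):\qquad\forall\xi\in[-1,1]^k\ \exists(x,y,t):\\
t_0x=\xi,\quad s\leq t\leq t_0,\quad t^2\|y\|^2\leq1,\quad f(x,y)\leq t^D.
\end{multline*}
If $\Phi$ is false, then $\Psi(s)$ is false for every $s$, because $t_0\in T_0$.

Suppose that $\Phi$ is true. Given $x$, choose a zero $y$ of $f(x,\cdot)$ and $t\in{]0,t_0]}$ with $t\|y\|\leq1$. The same pair $(y,t)$ satisfies $f(x',y)\leq t^D$ for all $x'$ close to $x$. By compactness $\Psi(s)$ holds for some $s>0$, and then for all smaller $s>0$. By \eqref{cauchy} we can compute $e$ such that $\Psi(t_1)$ holds for $t_1:=2^{-2^e}$ whenever $\Phi$ is true. Consequently, \emph{$\Phi$ is equivalent to $\Psi(t_1)$.}

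\smallskip
\noindent\emph{Step} 4. Put $X:=tx$ and $Y:=ty$, and consider the polynomial $F(X,Y,t):=t^4f(X/t,Y/t)$. The conditions in $\Psi(t_1)$ become
$$
t_0X=t\xi,\qquad t_1\leq t\leq t_0,\qquad\|Y\|^2\leq1,\qquad F(X,Y,t)\leq t^4\cdot t^D.
$$
They force all the unknowns to lie in $[-1,1]$, including those that compute $t_0$, $t_1$ and $t^D$ by repeated squaring. In terms of these unknowns all the conditions have degree at most $5$.

Replace each inequality $h\geq0$ by the equation $h=|h|_1w^2$, where $w\in[-1,1]$ is a new unknown. Finally, lower the degrees to two by introducing new unknowns for products of variables. These also lie in $[-1,1]$. The resulting sentence has the required form.
\end{proof}

\end{document}
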